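\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.125in]{geometry}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\re}{\mathrm{re}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ch}{\operatorname{ch}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Saturation for generalized Kac--Moody algebras]{Horn inequalities and saturation for generalized Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a saturation theorem for tensor products of highest weight modules over generalized Kac--Moody algebras.
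Suppose the real simple roots form Dynkin diagrams of types $A$ and $D$, and the real rows of the Borcherds--Cartan matrix have no entry below $-1$.
For regular weights, we show that $V(\nu)$ occurs in $V(\lambda)\otimes V(\mu)$ exactly when $\lambda+\mu-\nu$ is a sum of simple roots and finitely many Horn inequalities hold.
In type $A$ we allow arbitrary entries.
We also solve the purely imaginary case for all weights, and we show that saturation for all weights forces every finite subdiagram to be of type $ADE$.
\end{abstract}

\maketitle

\section{Introduction}

Borcherds~\cite{B88} enlarged the class of Kac--Moody algebras by allowing imaginary simple roots. A tensor product $V(\lambda)\otimes V(\mu)$ of irreducible modules with dominant highest weights is still a direct sum of such modules, and the summands can be counted with crystals~\cite{JKK05}. Salisbury and Scrimshaw~\cite{SS18} realized these crystals by rigged configurations and located $B(\lambda)$ inside $B(\infty)$ by means of the $*$-involution. Such a model computes any given multiplicity, but it does not tell us directly which multiplicities are nonzero.

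For a semisimple Lie algebra, that question has two parts. The first is to decide whether $V(N\nu)$ occurs in $V(N\lambda)\otimes V(N\mu)$ for some $N\ge1$. The answer is a finite list of linear inequalities of Horn type; see Belkale and Kumar~\cite{BK06}. The second is the saturation problem, which asks whether one may take $N=1$ when $\lambda+\mu-\nu$ is in the root lattice. Knutson and Tao~\cite{KT99} proved this in type $A$. Kapovich and Millson conjectured it for all simply-laced types~\cite{KM06} and proved that a fixed $N$ works for each group~\cite{KM08}. Type $D_4$ was settled in~\cite{KKM09}, and all of type $D$ in the recent preprint~\cite{OAI26}. Beyond finite type, the closest earlier work is that of Brown and Kumar~\cite{BrK14} and Ressayre~\cite{R17}, who obtained inequalities and saturation factors for affine algebras.

The goal of this paper is to solve both parts for a family of generalized Kac--Moody algebras in which the imaginary part of the matrix is arbitrary (see Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). The imaginary simple roots contribute a single extra term to each Horn inequality of the real part. We also determine the tensor product components for all weights in the purely imaginary case (see Theorem~\ref{thm:pure}). Our main theorem assumes some regularity of the weights, and a hypothesis of this kind cannot be avoided (see Example~\ref{ex:monster} and Theorems~\ref{thm:fail} and~\ref{thm:unbounded}).

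Jurisich's free subalgebras~\cite{J98} turn our problem into one about the real part, with one additional tensor factor for each imaginary simple root in $\lambda+\mu-\nu$. Stretching then increases the \emph{number} of these factors instead of their highest weights, so the saturation theorems of finite type do not apply directly. We compare the two kinds of stretching using an identity for $\rho$ in the Belkale--Kumar product. The use of this identity goes back to the work of Chiriv\`i, Kumar, and Maffei on $V(\rho)\otimes V(\rho)$~\cite{CKM17}; see also~\cite{BJ26}. In type $D$ the theorem of~\cite{OAI26} concerns only two factors, so we must also construct integral intermediate weights.

Our results fall short of a saturation theorem for regular weights over all simply-laced Kac--Moody algebras. A real simple root outside the chosen diagram of type $A$ or $D$ may occur in $\lambda+\mu-\nu$ at most once. In particular, we do not settle the conjecture of Kapovich and Millson in type $E$.

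Section~\ref{sec:background} fixes notation and states the results we use. Section~\ref{sec:reduction} reduces the problem to the real part, and Section~\ref{sec:saturation} proves the main theorem. Section~\ref{sec:pure} treats the purely imaginary case. Section~\ref{sec:singular} explains what fails for singular weights.

\section{Generalized Kac--Moody algebras and tensor products}
\label{sec:background}

Let $A=(A_{ab})_{a,b\in I}$ be a symmetrizable Borcherds--Cartan matrix with integer entries, where $I$ is countable. Write $I=I^{\re}\sqcup I^{\im}$ according to whether $A_{aa}=2$ or $A_{aa}\le0$. Let $\g$ be the associated complex Lie algebra, with linearly independent simple roots $\alpha_a$ and simple coroots $h_a$ satisfying $\alpha_b(h_a)=A_{ab}$. For a weight $\lambda$, put $\lambda_a=\lambda(h_a)$. Let $P^+$ be the set of dominant integral weights and $\Lambda_a$ the fundamental weights. We call $\lambda\in P^+$ \emph{regular} if $\lambda_a>0$ for all $a\in I$.

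We use the following standard facts~\cite{B88,J96,JKK05}. The negative part $\n^-$ of $\g$ is generated by elements $f_a$ with defining relations
\[
(\operatorname{ad}f_a)^{1-A_{ab}}f_b=0\quad(a\in I^{\re},\ b\ne a),
\qquad
[f_a,f_b]=0\quad(A_{ab}=0).
\]
Put $R=U(\n^-)$. For $\lambda\in P^+$, the irreducible module $V(\lambda)$ is $R/RX_\lambda$ as an $R$-module, where
\[
X_\lambda=\{f_a^{\lambda_a+1}:a\in I^{\re}\}\cup\{f_a:a\in I^{\im},\ \lambda_a=0\}.
\]
Finally, $V(\lambda)\otimes V(\mu)$ is a direct sum of modules $V(\nu)$ with $\nu\in P^+$. We denote the multiplicities by $c_{\lambda\mu}^\nu$.

\begin{dfn}
A \emph{triple} is an element $(\lambda,\mu,\nu)\in(P^+)^3$ such that
\[
\beta:=\lambda+\mu-\nu=\sum_{a\in I}\beta_a\alpha_a
\]
is a finite sum with nonnegative integer coefficients. The triple is \emph{saturated} if $c_{N\lambda,N\mu}^{N\nu}\ne0$ for some $N\ge1$ implies $c_{\lambda\mu}^\nu\ne0$.
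\end{dfn}

For $\beta$, a subscript always denotes the coefficient of a simple root. Taking $\n^-$-coinvariants of $V(\lambda)\otimes V(\mu)$ and applying the antipode to the first factor gives
\begin{equation}
\label{eq:coinv}
c_{\lambda\mu}^\nu=\dim\bigl(R/(X_\lambda R+RX_\mu)\bigr)_{-\beta}.
\end{equation}

Now fix a finite subset $J\subseteq I^{\re}$ of finite type. Let $\g_J$ be the corresponding semisimple Lie algebra, with Weyl group $W$, root lattice $Q_J$, Weyl vector $\rho$, and irreducible modules $V_J(\xi)$. We restrict weights of $\g$ to $\g_J$ without changing notation. Let $\xi^+$ be the dominant element of $W\xi$ and let $C(\xi)$ be the convex hull of $W\xi$. For dominant integral $\xi$, the weights of $V_J(\xi)$ form the set $C(\xi)\cap(\xi+Q_J)$. For dominant $\xi$ and $\xi'$, we have $C(\xi)+C(\xi')=C(\xi+\xi')$.

Let $x$ be a fundamental coweight of $\g_J$. The cohomology of the corresponding partial flag variety has a Schubert basis $\epsilon^u$ of degree $2\ell(u)$, where $u$ runs over the minimal representatives of $W/\operatorname{Stab}(x)$. Belkale and Kumar~\cite{BK06} defined a commutative and associative product $\odot$ on it, with unit $\epsilon^e$ and nonnegative structure constants. If $\epsilon^w$ occurs in $\epsilon^{u_1}\odot\cdots\odot\epsilon^{u_s}$, then
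\begin{equation}
\label{eq:levi}
u_j\le w\ \text{ for all } j
\qquad\text{and}\qquad
\sum_{j=1}^s\rho(x-u_jx)=\rho(x-wx).
\end{equation}
Here $\le$ is the Bruhat order. Recall that $u\le w$ implies that $ux-wx$ is a nonnegative combination of simple coroots. We call $(x;u,v,w)$ a \emph{Horn datum} if $\epsilon^w$ occurs in $\epsilon^u\odot\epsilon^v$.

\begin{thm}[See~\cite{BK06}]
\label{thm:BK}
Let $\xi_1,\dots,\xi_s,\zeta$ be dominant integral weights of $\g_J$. The module $V_J(N\zeta)$ occurs in $\bigotimes_jV_J(N\xi_j)$ for some $N\ge1$ if and only if
\begin{equation}
\label{eq:BK}
\sum_{j=1}^s\xi_j(u_jx)\ge\zeta(wx)
\end{equation}
for all $x,u_1,\dots,u_s,w$ such that $\epsilon^w$ occurs in $\epsilon^{u_1}\odot\cdots\odot\epsilon^{u_s}$.
\end{thm}

The set of such $N$ is closed under addition by the Borel--Weil theorem.

\begin{thm}[See~\cite{KT99,Bel06,OAI26}]
\label{thm:finite}
Suppose the inequalities~\eqref{eq:BK} hold and $\sum_j\xi_j-\zeta\in Q_J$. Then $V_J(\zeta)$ occurs in $\bigotimes_jV_J(\xi_j)$ in each of the following cases:
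\begin{enumerate}
\item every component of $J$ has type $A$;
\item every component of $J$ has type $A$ or $D$, and $s=2$.
\end{enumerate}
\end{thm}

Only part~(b) of Theorem~\ref{thm:main}, and only when $J$ has a component of type $D$, depends on~\cite{OAI26}.

\section{Reduction to the real part}
\label{sec:reduction}

For $b\notin J$, let $\omega_b$ be the restriction of $-\alpha_b$ to $\g_J$. This weight is dominant, since $\omega_b(h_i)=-A_{ib}$ for $i\in J$. Given a triple, put
\[
\Omega=\sum_{b\notin J}\beta_b\omega_b,
\qquad\qquad
T_\beta=\bigotimes_{b\notin J}V_J(\omega_b)^{\otimes\beta_b}.
\]
Restricting the definition of $\beta$ to $\g_J$ gives
\begin{equation}
\label{eq:congruence}
\lambda+\mu+\Omega-\nu=\sum_{i\in J}\beta_i\alpha_i\in Q_J.
\end{equation}

Write $\n^-=\n_J^-\ltimes\uu$, where $\uu$ is the ideal generated by the $f_b$ with $b\notin J$. The algebra $U(\uu)$ is a $\g_J$-module, graded by the number of occurrences of each such $f_b$. Let $U_\beta$ be its component of degree $(\beta_b)_{b\notin J}$.

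\begin{lemma}
\label{lemma:levi}
The number $c_{\lambda\mu}^\nu$ is at most the multiplicity of $V_J(\nu)$ in $V_J(\lambda)\otimes V_J(\mu)\otimes U_\beta$. Equality holds if, for every $b\notin J$ with $\beta_b>0$, we have $\lambda_b,\mu_b\ge\beta_b$ when $b$ is real and $\lambda_b,\mu_b>0$ when $b$ is imaginary.
\end{lemma}

\begin{proof}
For $\zeta\in P^+$, the $\uu$-coinvariants of $V(\zeta)$ form the module $V_J(\zeta)$. Hence $c_{\lambda\mu}^\nu$ is the multiplicity of $V_J(\nu)$ in the part of degree $(\beta_b)_{b\notin J}$ of the $\uu$-coinvariants of $V(\lambda)\otimes V(\mu)$.

The module $V(\lambda)$ is a quotient of the parabolic Verma module $M(\lambda)\cong U(\uu)\otimes V_J(\lambda)$. By the tensor identity, the $\uu$-coinvariants of $M(\lambda)\otimes M(\mu)$ are isomorphic to $V_J(\lambda)\otimes U(\uu)\otimes V_J(\mu)$. This proves the inequality.

The kernel of $M(\lambda)\to V(\lambda)$ is generated over $R$ by the elements of $X_\lambda$ with index $b\notin J$, applied to the highest weight vector. Under the stated conditions, each of these has degree greater than $\beta_b$ in $f_b$. The same holds for $\mu$. Thus the kernels vanish in every degree bounded by $(\beta_b)_{b\notin J}$, and equality follows.
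\end{proof}

The freeness used in the next lemma is a special case of a theorem of Jurisich~\cite{J98}.

\begin{lemma}
\label{lemma:free}
The $\g_J$-module $U_\beta$ is a quotient of a direct sum of copies of $T_\beta$, and it contains $\bigotimes_b\Sym^{\beta_b}V_J(\omega_b)$. If $\beta_b\le1$ for every real $b\notin J$, then $U_\beta$ contains $T_\beta$.
\end{lemma}

\begin{proof}
Under the adjoint action of $\g_J$, the vector $f_b$ generates a copy of $V_J(\omega_b)$. These copies generate $\uu$, which proves the first assertion.

Let $\uu_b$ be the subalgebra generated by $V_J(\omega_b)$. The sum of the $\uu_b$ is direct, as they lie in different degrees. By the Poincar\'e--Birkhoff--Witt theorem, multiplication in a fixed order embeds $\bigotimes_bU(\uu_b)$ in $U(\uu)$ as a $\g_J$-module. The same theorem embeds $\Sym^nV_J(\omega_b)$ in the part of degree $n$ of $U(\uu_b)$. This proves the second assertion.

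For the last one, it remains to see that $\uu_b$ is the free Lie algebra $F$ on $V_J(\omega_b)$ when $b$ is imaginary. The algebra $\n_J^-\ltimes\uu_b$ is defined by the relations of $\n_J^-$ together with $(\operatorname{ad}f_i)^{1-A_{ib}}f_b=0$ for $i\in J$. The latter relations present $V_J(\omega_b)$ as an $\n_J^-$-module. Therefore $\n_J^-\ltimes F$ has the same presentation, and $F\cong\uu_b$.
\end{proof}

\begin{dfn}
A triple is \emph{$J$-open} if, for every $b\notin J$ with $\beta_b>0$, we have $\lambda_b,\mu_b>0$, and also $\beta_b=1$ when $b$ is real.
\end{dfn}

If $J=I^{\re}$, then every triple with $\lambda$ and $\mu$ regular is $J$-open. Lemmas~\ref{lemma:levi} and~\ref{lemma:free} give the following.

\begin{prop}
\label{prop:reduction}
If $c_{\lambda\mu}^\nu\ne0$, then $V_J(\nu)$ occurs in $V_J(\lambda)\otimes V_J(\mu)\otimes T_\beta$. The converse holds for $J$-open triples.
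\end{prop}

\begin{ex}
\label{ex:monster}
The Monster Lie algebra has a single real index $i$, and the integers $-A_{ib}$ with $b$ imaginary take every nonnegative value. Let $J=\{i\}$ and consider a $J$-open triple. Form the list consisting of $\lambda_i,\mu_i,\nu_i$ and of $\beta_b$ copies of $-A_{ib}$ for each imaginary $b$. Its sum is even by~\eqref{eq:congruence}. By Proposition~\ref{prop:reduction} and the Clebsch--Gordan rule, $c_{\lambda\mu}^\nu\ne0$ if and only if no member of the list exceeds the sum of the others.

Take regular $\lambda$ and $\mu$ with $\lambda_i=\mu_i=1$, and take $\beta=3\alpha_i+\alpha_b$ with $A_{ib}=-5$. Then $\nu$ is regular and the list is $(1,1,1,5)$, so $c_{\lambda\mu}^\nu=0$. Doubling the triple gives the list $(2,2,2,5,5)$, so $c_{2\lambda,2\mu}^{2\nu}\ne0$. Thus regularity alone does not imply saturation when the entries $-A_{ib}$ are large.
\end{ex}

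\section{The saturation theorem}
\label{sec:saturation}

Fix a triple. List the weights $\omega_b$, each repeated $\beta_b$ times, as $\tau_1,\dots,\tau_m$. Thus $\Omega=\sum_j\tau_j$ and $T_\beta=\bigotimes_jV_J(\tau_j)$.

\begin{dfn}
The \emph{Horn inequalities} for the triple are
\begin{equation}
\label{eq:horn}
\lambda(ux)+\mu(vx)+\Omega(x)\ge\nu(wx)
\qquad\text{for every Horn datum }(x;u,v,w).
\end{equation}
\end{dfn}

These are finitely many linear inequalities in $(\lambda,\mu,\nu)$, even when $I$ is infinite.

\begin{lemma}
\label{lemma:necessary}
If $c_{N\lambda,N\mu}^{N\nu}\ne0$ for some $N\ge1$, then the Horn inequalities hold.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:reduction}, the module $V_J(N\nu)$ occurs in $V_J(N\lambda)\otimes V_J(N\mu)\otimes T_\beta^{\otimes N}$. Apply~\eqref{eq:BK} with the unit $\epsilon^e$ attached to every factor of $T_\beta^{\otimes N}$, and divide by $N$.
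\end{proof}

The proof used only those inequalities that attach the unit to each $\tau_j$. We show next that they imply all the others when $\lambda$ is sufficiently regular.

\begin{prop}
\label{prop:cone}
Let $k\ge0$ be such that $\lambda-k\rho$ and all $k\rho-\tau_j$ are dominant for $\g_J$. If the Horn inequalities hold, then the inequalities~\eqref{eq:BK} hold for the weights $\lambda,\tau_1,\dots,\tau_m,\mu$ and $\zeta=\nu$.
\end{prop}

\begin{proof}
Suppose $\epsilon^w$ occurs in $\epsilon^u\odot\epsilon^{v_1}\odot\cdots\odot\epsilon^{v_m}\odot\epsilon^v$. By associativity, there is a class $\epsilon^y$ occurring in $\epsilon^u\odot\epsilon^{v_1}\odot\cdots\odot\epsilon^{v_m}$ such that $(x;y,v,w)$ is a Horn datum. The vectors $ux-yx$ and $x-v_jx$ are nonnegative combinations of simple coroots. Using~\eqref{eq:levi} for the middle equality, we get
\[
\lambda(ux-yx)\ \ge\ k\rho(ux-yx)\ =\ \sum_jk\rho(x-v_jx)\ \ge\ \sum_j\tau_j(x-v_jx).
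\]
Therefore
\[
\lambda(ux)+\sum_j\tau_j(v_jx)+\mu(vx)\ \ge\ \lambda(yx)+\Omega(x)+\mu(vx)\ \ge\ \nu(wx).\qedhere
\]
\end{proof}

This is enough in type $A$. For type $D$, we need a chain of integral weights leading from a component of $V_J(\lambda)\otimes V_J(\mu)$ to $\nu$. The following two lemmas hold for any $J$ of finite type.

\begin{lemma}
\label{lemma:steinberg}
Suppose $\lambda-\rho$ and $\mu-\rho$ are dominant for $\g_J$, and $V_J(N\nu)$ occurs in
\[
V_J(N\lambda)\otimes V_J(N\mu)\otimes\bigotimes_{j=1}^mV_J(N\tau_j)
\]
for infinitely many $N$. Then there is a component $V_J(\sigma)$ of $V_J(\lambda-\rho)\otimes V_J(\mu-\rho)$ such that $\nu-\rho-\sigma$ is a weight of $V_J(\rho+\Omega)$.
\end{lemma}

\begin{proof}
Let $\psi^N$ be the ring homomorphism $e^\xi\mapsto e^{N\xi}$. For dominant integral $\xi$, the Weyl character formula gives the familiar identity
\[
\ch V_J\bigl(N(\xi+\rho)-\rho\bigr)=\psi^N\bigl(\ch V_J(\xi)\bigr)\,\ch V_J\bigl((N-1)\rho\bigr).
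\]
Write $V_J(\lambda-\rho)\otimes V_J(\mu-\rho)=\bigoplus_\sigma V_J(\sigma)$, with repetitions. Applying the identity to $\lambda-\rho$, to $\mu-\rho$, and to each $\sigma$, we obtain
\[
V_J(N\lambda-\rho)\otimes V_J(N\mu-\rho)\ \cong\ \bigoplus_\sigma V_J\bigl(N(\sigma+\rho)-\rho\bigr)\otimes V_J\bigl((N-1)\rho\bigr).
\]
Moreover, $V_J(N\lambda)$ occurs in $V_J(N\lambda-\rho)\otimes V_J(\rho)$, and likewise for $\mu$. Hence, for each $N$ as in the statement, there is a $\sigma$ such that $V_J(N\nu)$ occurs in
\[
V_J\bigl(N(\sigma+\rho)-\rho\bigr)\otimes V_J\bigl((N-1)\rho\bigr)\otimes V_J(\rho)^{\otimes2}\otimes\bigotimes_jV_J(N\tau_j).
\]
Every highest weight of a product $V_J(\xi)\otimes E$ is the sum of $\xi$ and a weight of $E$. Thus
\[
N(\nu-\rho-\sigma)+\rho\ \in\ C\bigl((N+1)\rho+N\Omega\bigr).
\]
There are finitely many $\sigma$, so one of them satisfies this for infinitely many $N$. Dividing by $N$ and passing to the limit gives $\nu-\rho-\sigma\in C(\rho+\Omega)$. Finally, $\sigma\equiv\lambda+\mu-2\rho$ modulo $Q_J$, so $\nu-\rho-\sigma\equiv\rho+\Omega$ by~\eqref{eq:congruence}.
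\end{proof}

\begin{lemma}
\label{lemma:chain}
Let $\sigma$ be as in Lemma~\ref{lemma:steinberg}, and suppose $\nu-\rho$ is dominant for $\g_J$. Put $\tau_0=\rho$. Then there are integral weights
\[
\sigma+\rho=p_0,\ p_1,\ \dots,\ p_{m+1}=\nu
\]
of $\g_J$ such that every $p_j-\rho$ is dominant and $p_{j+1}-p_j$ is a weight of $V_J(\tau_j)$ for $0\le j\le m$.
\end{lemma}

\begin{proof}
Since $V_J(\rho+\Omega)$ occurs in $\bigotimes_{j=0}^mV_J(\tau_j)$, we can write $\nu-\rho-\sigma=\eta_0+\cdots+\eta_m$, where $\eta_j$ is a weight of $V_J(\tau_j)$. Set
\[
q_j=\sigma+\eta_0+\cdots+\eta_{j-1},
\qquad\qquad
p_j=q_j^++\rho.
\]
The weights $q_0=\sigma$ and $q_{m+1}=\nu-\rho$ are dominant, so $p_0$ and $p_{m+1}$ have the required values.

The path $t\mapsto(q_j+t\eta_j)^+$ for $0\le t\le1$ is continuous and piecewise linear, and its velocities lie in $W\eta_j$. Integrating the velocity gives $p_{j+1}-p_j\in C(\eta_j)\subseteq C(\tau_j)$. Since $W$ preserves the cosets of $Q_J$ in the weight lattice, we also have $p_{j+1}-p_j\in\tau_j+Q_J$.
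\end{proof}

We can now prove the saturation theorem.

\begin{thm}
\label{thm:main}
Let $(\lambda,\mu,\nu)$ be a $J$-open triple. Let $k\ge0$ be an integer with $-A_{ib}\le k$ for all $i\in J$ and all $b\notin J$ with $\beta_b>0$. Assume one of the following:
\begin{itemize}
\item[(a)] every component of $J$ has type $A$, and $\lambda_i\ge k$ for all $i\in J$;
\item[(b)] every component of $J$ has type $A$ or $D$, $k=1$, and $\lambda_i,\mu_i,\nu_i>0$ for all $i\in J$.
\end{itemize}
Then the following are equivalent:
\begin{enumerate}
\item $V(\nu)$ occurs in $V(\lambda)\otimes V(\mu)$;
\item $V(N\nu)$ occurs in $V(N\lambda)\otimes V(N\mu)$ for some $N\ge1$;
\item the Horn inequalities~\eqref{eq:horn} hold.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Lemma~\ref{lemma:necessary}. Assume (3). By Proposition~\ref{prop:reduction}, it suffices to show that $V_J(\nu)$ occurs in $V_J(\lambda)\otimes V_J(\mu)\otimes T_\beta$. Proposition~\ref{prop:cone} applies in both cases. In case~(a), we conclude by~\eqref{eq:congruence} and Theorem~\ref{thm:finite}(1).

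In case~(b), Proposition~\ref{prop:cone} and Theorem~\ref{thm:BK} supply the hypothesis of Lemma~\ref{lemma:steinberg}. Choose $\sigma$ and $p_0,\dots,p_{m+1}$ as in Lemmas~\ref{lemma:steinberg} and~\ref{lemma:chain}, and put $\delta_j=p_{j+1}-p_j$. Let $(x;u,v,w)$ be any Horn datum. Since $\delta_j\in C(\tau_j)$, we have
\begin{equation}
\label{eq:delta}
\delta_j(wx)\le\tau_j(x).
\end{equation}

We first show that $V_J(p_1)$ occurs in $V_J(\lambda)\otimes V_J(\mu)$. By the choice of $\sigma$ and Theorem~\ref{thm:BK},
\[
(\lambda-\rho)(ux)+(\mu-\rho)(vx)\ge\sigma(wx).
\]
Equation~\eqref{eq:levi} says that $\rho(ux)+\rho(vx)=\rho(wx)+\rho(x)$. Adding these and using~\eqref{eq:delta} with $j=0$ gives
\[
\lambda(ux)+\mu(vx)\ \ge\ p_0(wx)+\rho(x)\ \ge\ p_1(wx).
\]
Also $p_1\equiv\sigma+2\rho\equiv\lambda+\mu$ modulo $Q_J$. The claim follows from Theorem~\ref{thm:finite}(2).

Next, we show that $V_J(p_{j+1})$ occurs in $V_J(p_j)\otimes V_J(\tau_j)$ for $1\le j\le m$. Both $p_j-\rho$ and $\rho-\tau_j$ are dominant, so~\eqref{eq:levi} gives
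\[
p_j(ux-wx)\ \ge\ \rho(ux-wx)\ =\ \rho(x-vx)\ \ge\ \tau_j(x-vx).
\]
Together with~\eqref{eq:delta}, this yields
\[
p_j(ux)+\tau_j(vx)\ \ge\ p_j(wx)+\tau_j(x)\ \ge\ p_{j+1}(wx).
\]
Since $p_j+\tau_j-p_{j+1}\in Q_J$, Theorem~\ref{thm:finite}(2) applies again.

Combining these inclusions, we find $V_J(\nu)=V_J(p_{m+1})$ in $V_J(\lambda)\otimes V_J(\mu)\otimes T_\beta$.
\end{proof}

Taking $J=I^{\re}$ in part~(b), we obtain the following.

\begin{cor}
\label{cor:main}
Suppose $I^{\re}$ is a finite disjoint union of Dynkin diagrams of types $A$ and $D$, and $A_{ib}\ge-1$ for all $i\in I^{\re}$ and $b\in I^{\im}$. Then every triple of regular weights is saturated, and its multiplicity is nonzero if and only if it satisfies~\eqref{eq:horn}.
\end{cor}

\begin{ex}
Consider a quiver in which the vertices without loops span a finite union of diagrams of types $A$ and $D$, and no multiple edge meets such a vertex. Its Borcherds--Cartan matrix satisfies the hypotheses of Corollary~\ref{cor:main}, whatever the edges among the vertices with loops. This includes every star-shaped quiver with at least one loop at the center.
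\end{ex}

\begin{remark}
The type of $J$ enters the proof of part~(b) only through Theorem~\ref{thm:finite}(2). Hence the saturation conjecture for $E_6$, $E_7$, or $E_8$ would extend Corollary~\ref{cor:main} to components of that type.
\end{remark}

\section{The purely imaginary case}
\label{sec:pure}

Throughout this section, $I=I^{\im}$ and the weights need not be regular. The algebra $R$ is then the monoid algebra of the right-angled Artin monoid that indexes $B(\infty)$ in~\cite[\S5]{SS18}.

Given a triple with $\beta\ne0$, let $G_\beta$ be the graph with vertices $(a,j)$ for $a\in I$ and $1\le j\le\beta_a$. Distinct vertices $(a,j)$ and $(b,l)$ are adjacent if $a=b$ or $A_{ab}\ne0$. Form $G(\lambda,\mu,\nu)$ by adding two adjacent vertices $s$ and $t$. Join $s$ to all $(a,j)$ with $\lambda_a>0$, and join $t$ to all $(a,j)$ with $\mu_a>0$.

\begin{thm}
\label{thm:pure}
We have $c_{\lambda\mu}^\nu\ne0$ if and only if $G(\lambda,\mu,\nu)$ is $2$-connected. If $c_{N\lambda,N\mu}^{N\nu}\ne0$ for some $N\ge1$, then this holds for every $N\ge2$.
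\end{thm}

\begin{proof}
By~\eqref{eq:coinv}, the multiplicity counts the monoid elements of weight $-\beta$ that have no expression beginning with an $f_a$ such that $\lambda_a=0$, and none ending with an $f_a$ such that $\mu_a=0$. A word of weight $-\beta$ orders the vertices of $G_\beta$, with $(a,j)$ standing for the $j$-th occurrence of $f_a$. It therefore defines an acyclic orientation of $G_\beta$. The possible first and last letters of the monoid element are the labels of the sources and sinks. Every acyclic orientation arises in this way after permuting the vertices with a common label.

Thus $c_{\lambda\mu}^\nu\ne0$ if and only if $G(\lambda,\mu,\nu)$ has an acyclic orientation whose only source is $s$ and whose only sink is $t$. By the theorem of Lempel, Even, and Cederbaum~\cite{LEC67}, a graph with at least three vertices and an edge $st$ has such an orientation exactly when it is $2$-connected.

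For any $N\ge1$, the graph $G(N\lambda,N\mu,N\nu)$ stays connected after deleting $s$, and also after deleting $t$, exactly when every component of $G_\beta$ has neighbors $s$ and $t$. This condition does not depend on $N$. For $N\ge2$, every other vertex has an adjacent copy with the same remaining neighbors, so it cannot be a cut vertex. This proves the second assertion.
\end{proof}

\section{Singular weights}
\label{sec:singular}

We return to an arbitrary matrix $A$.

\begin{thm}
\label{thm:fail}
Suppose $A$ is indecomposable, $|I|\ge2$, and every triple is saturated. Then $I=I^{\re}$, and every finite connected subdiagram is a Dynkin diagram of type $A$, $D$, or $E$.
\end{thm}

\begin{proof}
Let $a\ne b$ with $A_{ab}\ne0$, and suppose that $b$ is imaginary or that $A_{ba}\le-2$. Take $\lambda=\mu=\Lambda_a$ and $\beta=\alpha_a+\alpha_b$. Then $\nu=2\Lambda_a-\beta$ is dominant. Both $f_af_b$ and $f_bf_a$ vanish in the quotient~\eqref{eq:coinv}, so $c_{\lambda\mu}^\nu=0$.

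For the doubled triple, consider the coefficient of $f_af_b^2f_a$ as a linear form on the free algebra in weight $-2\beta$. The only nontrivial defining relation that can contribute in this weight is $(\operatorname{ad}f_a)^2f_b$, multiplied on one side by $f_b$. The linear form vanishes on both products, so it descends to $R$. It also vanishes on $X_{2\lambda}R+RX_{2\mu}$, which equals $f_bR+Rf_b$ in this weight. Hence $c_{2\lambda,2\mu}^{2\nu}\ne0$, a contradiction. Since every index has a neighbor, all indices are real and $A$ is simply-laced.

If some finite connected subdiagram is not of type $A$, $D$, or $E$, then $I$ contains a full affine subdiagram $J\cup\{b\}$ with extending vertex $b$. Take $\lambda=\mu=\Lambda_b$ and let $\beta$ be the null root of this subdiagram. Then $\nu$ is dominant, the three weights vanish on $\g_J$, and $V_J(\omega_b)$ is the adjoint module. By Lemma~\ref{lemma:levi},
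\[
c_{N\lambda,N\mu}^{N\nu}=\dim(U_{N\beta})^{\g_J}.
\]
By Lemma~\ref{lemma:free}, this is zero for $N=1$. It is nonzero for $N=2$ because the Killing form gives an invariant in $\Sym^2\g_J$. This is again a contradiction.
\end{proof}

In these examples, doubling suffices to produce a component. No constant does so in general.

\begin{thm}
\label{thm:unbounded}
For every $r\ge2$, there are a simply-laced Kac--Moody algebra and a triple such that $c_{N\lambda,N\mu}^{N\nu}$ is nonzero for some $N$ and is zero for all $1\le N<(r+1)/2$.
\end{thm}

\begin{proof}
Put $n=r(r+1)/2$. Let $J=\{1,\dots,n-1\}$ have type $A_{n-1}$, and add a real vertex $b$ joined by single edges to $1,\dots,r$. Then $\omega_b$ is the partition $(r,r-1,\dots,1)$. Its size is $n$, so it is the restriction of a nonnegative integer combination $\gamma$ of the $\alpha_i$ with $i\in J$. Take $\lambda=\mu=\Lambda_b$ and $\beta=\alpha_b+\gamma$. Then $\nu$ is dominant and the three weights vanish on $\g_J$. As before, $c_{N\lambda,N\mu}^{N\nu}=\dim(U_{N\beta})^{\g_J}$.

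The partitions occurring in $V_J(\omega_b)^{\otimes N}$ have at most $Nr$ rows, while an invariant corresponds to a rectangle with $n$ rows. By Lemma~\ref{lemma:free}, the multiplicity is therefore zero when $Nr<n$.

On the other hand, $V_J(\omega_b)$ has a nonzero vector of weight zero. The moment map vanishes at such a vector, so its $\mathrm{SL}_n$-orbit is closed~\cite{KN79}. Some homogeneous invariant polynomial of positive degree is then nonzero on it. Thus $\Sym^NV_J(\omega_b)$ contains an invariant for some $N\ge1$, and so does $U_{N\beta}$ by Lemma~\ref{lemma:free}.
\end{proof}

\end{document}
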